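\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{prop}{Proposition}
\newcommand{\ra}{\longrightarrow}
\newcommand{\A}{{\mathbb A}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\cO}{{\cal O}}
\newcommand{\cE}{{\cal E}}
\newcommand{\cF}{{\cal F}}
\newcommand{\cG}{{\cal G}}
\newcommand{\cH}{{\cal H}}
\newcommand{\cM}{{\cal M}}
\newcommand{\cT}{{\cal T}}
\newcommand{\bB}{{\bf B}}
\newcommand{\bW}{{\bf W}}
\newcommand{\bN}{{\bf N}}
\newcommand{\gr}{\operatorname{gr}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\Proj}{\operatorname{Proj}}
\begin{document}

\begin{center}
{\bf THE IMAGE OF THE KRICHEVER CORRESPONDENCE \\
FOR ALGEBRAIC VARIETIES}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\par\bigskip

The Krichever map turns a pointed projective curve, a torsion free sheaf on it
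and some formal data at the point into two spaces of Laurent series
\cite{K, SW}. It is a bijection onto a set described by linear algebra: the
pairs which occur are the Schur pairs, formed by a Fredholm algebra and a
Fredholm module over it \cite{M}.

A. N. Parshin \cite{P} constructed such a map for surfaces, with the field
$k((z_1))((z_2))$ in place of $k((z))$. He proved that it is injective for
vector bundles on Cohen-Macaulay surfaces, and that their cohomology is computed
by a complex built from the subspaces. D. V. Osipov \cite{O} extended these
results to Cohen-Macaulay varieties of any dimension. The image was not
described. Osipov and A. B. Zheglov found necessary conditions and asked whether
finite dimensionality of the cohomology of Parshin's complex could serve to
recognize it \cite[section 3, remark 4]{OZ}. H. Kurke, Osipov and Zheglov
obtained a bijection in dimension 2 by replacing surfaces with formal objects
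called ribbons, which need not come from surfaces \cite{KOZ1}. They also
expressed the cohomology of the complex through the ribbon \cite{KOZ2} and related
the map to the Cohen-Macaulayfication of a surface \cite{KOZ3}.

Here we determine the image and the fibres of the map in every dimension, over
any field, for arbitrary projective varieties and torsion free sheaves (theorem
2 in section 3). The image consists of the Schur pairs, provided that the
Fredholm condition is understood as finiteness of the cohomology of the complex
and of its graded pieces, and that the algebra satisfies an ampleness condition.
Each fibre contains exactly one datum with Serre's property $(S_2)$. For
surfaces this is a converse to Parshin's theorem, and it answers the question of
\cite{OZ} for Schur pairs: the only obstruction to algebraicity is an infinite
dimensional $H^1$. From dimension 3 on this obstruction disappears, since
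finiteness for the graded pieces implies finiteness for the pair itself.

The proof goes through a finer map, which keeps all terms of the restricted
adelic complex. That map is bijective with no condition on depth (theorem 1 in
section 2).

\section{Restricted Adelic Complexes}

The ground field $k$ is arbitrary, and varieties are integral. Fix $r\ge 1$ and
put
$$K=k((z_1))\dots((z_n)),\qquad V=K^{\oplus r},\qquad [n]=\{1,\dots,n\}.$$
For $S\subset[n]$ the subring $K_S\subset K$ is obtained by replacing $((z_s))$
with $[[z_s]]$ for all $s\in S$, and $V_S=K_S^{\oplus r}$. For $S\subset[n-1]$ we
write $S^+=S\cup\{n\}$. The words open and closed refer to the topology defined
by $K(l)=z_n^lK_{\{n\}}$ and $V(l)=K(l)^{\oplus r}$. For a subspace $E\subset V$
let
$$\gr_lE=\frac{E\cap V(l)}{E\cap V(l+1)}\ \subset\
k((z_1))\dots((z_{n-1}))^{\oplus r}.$$
The product of two subspaces means the span of the products.
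\par\medskip
{\sc Definition 1}. $\cM_n$ is the set of isomorphism classes of the following
data $\mu$:
$$
\begin{array}{ll}
X=X_n\supset\dots\supset X_0=P & \mbox{projective varieties, $\dim X_s=s$, where $X_{s-1}$ is the}\\
 & \mbox{support of an ample Cartier divisor on $X_s$, and}\\
 & \mbox{$P$ is a $k$-point smooth on all $X_s$}\\
z_1,\dots,z_n & \mbox{formal parameters at $P$ such that}\\
 & X_s=(z_{s+1}=\dots=z_n=0)\ \mbox{near $P$}\\
\cF & \mbox{a coherent torsion free sheaf of rank $r$ on $X$}\\
e_P & \mbox{a trivialization of $\hat\cF_P$.}
\end{array}
$$

The varieties $U_s=X_s-X_{s-1}$ are affine. Put $Z_{[n]}=X$. If $S\ne[n]$ and $s$
is the largest element of $[n]-S$, we complete $Z_{S\cup\{s\}}$ along the
preimage of $U_s$. The result is an affine noetherian formal scheme, and $Z_S$
denotes the spectrum of its ring of functions. There is a flat morphism
$Z_S\to Z_{S\cup\{s\}}$. (If the target is $X$, recall that a morphism from
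$\operatorname{Spf}\Lambda$ to a projective scheme extends uniquely to
$\Spec\Lambda$.) It has the following universal property.
\begin{quotation}
\noindent (U) Let $\Lambda$ be a noetherian ring and
$\Spec\Lambda\to Z_{S\cup\{s\}}$ a morphism. If the preimage of $X_{s-1}$ is empty
and $\Lambda$ is complete along the preimage of $X_s$, then the morphism lifts
uniquely to $Z_S$.
\end{quotation}
Starting from $K_{[n]}=\hat\cO_P$, we get morphisms $\Spec K_S\to Z_S$. The
schemes $Z_S$ with $|S|=n-1$, together with $\Spec K_{[n]}$, form a flat covering
of $X$.

For a coherent sheaf $\cE$ put $\A_S(\cE)=\Gamma(Z_S,\cE)$. This functor is exact
if $S\ne[n]$. It is the group attached in \cite[\S 3]{O} to the chain of strata
$U_s$, $s\notin S$, and $\cE_P\otimes K_S$ is the group attached to the same
chain with $P$ added. The {\em restricted adelic complex} $C(\cE)$ has the terms
\begin{equation}\label{cx}
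C^i(\cE)=\bigoplus_{|S|=n-1-i}\A_S(\cE)\ \oplus\bigoplus_{|S|=n-i}\cE_P\otimes K_S,
\qquad 0\le i\le n,
\end{equation}
and its differential is the alternating sum of the natural maps. By
\cite[proposition 1, theorems 1, 2]{O},
\begin{equation}\label{os}
H^i(C(\cE))=H^i(X,\cE).
\end{equation}
The construction and (\ref{os}) do not require $X$ to be reduced, and we shall
also apply them to nilpotent thickenings. The Krichever map of \cite{P, O} is
$$\Phi_n(\mu)=(\A_\emptyset(\cO_X)\subset K,\ \A_\emptyset(\cF)\subset V).$$

Let $Y=X_{n-1}$, let $D$ be an ample Cartier divisor with support $Y$, and let
$d$ be its multiplicity along $Y$. For $S\subsetneq[n-1]$ the construction shows
that $Z_{S^+}$ is complete along the preimage of $Y$ and that $Z_S$ is the
complement of this preimage. Also, the restriction of $Z_{S^+}$ to a thickening of
$Y$ is the scheme $Z_S$ of that thickening. For a sheaf on $Y$ or on its
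thickening, $\A_S$ will refer to the flag of dimension $n-1$.

Denote by $\cF^h$ the sheaf of rational sections of $\cF$ which are regular at
all points of codimension 1. It is coherent \cite[5.11.1]{EGA}, it satisfies
$(S_2)$, and $\cF=\cF^h$ exactly when $\cF$ satisfies $(S_2)$. Denote by
$\cF^{(l)}$ the sheaf of sections of $\cF(*Y)$ having order at least $l$ at the
generic point of $Y$. Then
$$\cF\subset\cF^{(0)}\subset\cF^h,\qquad \cF^{(l+d)}=\cF^{(l)}(-D).$$
So these sheaves are coherent, and $\cF^{(c)}\subset\cF$ for large $c$. The
quotients
$$\cF^{(l)}/\cF^{(l+1)}\quad(l\in\Z),\qquad
\gr_l\cF=\frac{\cF\cap\cF^{(l)}}{\cF\cap\cF^{(l+1)}}\quad(l\ge0)$$
are torsion free sheaves of rank $r$ on $Y$, trivialized at $P$ by $z_n^le_P$.

\begin{lemma}\label{basic}
The maps $\A_S(\cF)\to V_S$ are injective. For $S\subsetneq[n-1]$ the subspace
$\A_S(\cF)$ is closed, $\A_S(\cF)\cap V(l)=\A_{S^+}(\cF^{(l)})$, and
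$$\gr_l\A_S(\cF)=\A_S(\cF^{(l)}/\cF^{(l+1)}),\qquad
\gr_l\A_{S^+}(\cF)=\A_S(\gr_l\cF).$$
\end{lemma}
{\sc Proof}. For $S=[n-1]$ and $S=[n]$ we deal with rational sections, and
injectivity is clear. For $S\subsetneq[n-1]$ the groups $\A_{S^+}(\cF^{(l)})$ form
an exhaustive, separated and complete filtration of $\A_S(\cF)$, and they map into
$V(l)$. By exactness the quotients are $\A_S(\cF^{(l)}/\cF^{(l+1)})$. These embed in
$V(l)/V(l+1)$ by induction on $n$. All the assertions follow.

\begin{lemma}\label{incl}
i) Let $\cF,\cF'$ be torsion free sheaves on $X$ trivialized at $P$. If
$\A_S(\cF)\subset\A_S(\cF')$ for all $S\ne[n]$, then these inclusions come from an
embedding $\cF\subset\cF'$ respecting the trivializations.

ii) If the support of a coherent sheaf $\cT$ has dimension at most $n-2$, then
$\A_\emptyset(\cT)=0$.
\end{lemma}
{\sc Proof}. i) The inclusion for $S=[n-1]$ gives $\cF\subset\cF'(*Y)$. The map
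$\cF\to\cF'(*Y)/\cF'$ vanishes on the flat covering, so it is zero.

ii) For $n=1$ the sheaf is zero. The functor $\A_\emptyset$ of $X$ kills sheaves
supported on $Y$, so we may assume that no associated point of $\cT$ lies on $Y$.
Then $\A_\emptyset(\cT|_Y)=0$ by induction, and $\A_{\{n\}}(\cT)=0$ by Nakayama's
lemma. Its localization $\A_\emptyset(\cT)$ vanishes as well.
\par\medskip
The morphism $X^h=\Spec\cO_X^h\to X$ is finite, and it is an isomorphism near $P$.
The preimage of each $X_s$ is irreducible. Indeed, by descending induction it has
pure dimension $s$, so each of its components maps onto $X_s$ and passes over $P$.
With these preimages, taken reduced, and the sheaf $\cF^h$ we obtain a datum
$\mu^h\in\cM_n$, the {\em hull} of $\mu$. Completion commutes with finite base
change. Hence $\A_S(\cF^h)$ is the same on $X$ and on $X^h$, and lemma \ref{incl}
gives
$$\Phi_n(\mu)=\Phi_n(\mu^h).$$

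For vector bundles on Cohen-Macaulay varieties the next statement is contained in
\cite[proposition 2]{P} and \cite[\S 5]{O}. For general surfaces compare
\cite{KOZ3}.

\begin{prop}\label{inter}
Let $W=\A_\emptyset(\cF)$. Then $W\cap V_S=\A_S(\cF^h)$ for all $S\subset[n]$.
\end{prop}
{\sc Proof}. The case $n=1$ is clear. Let $n\ge2$. We may assume that $\cF=\cF^h$,
so that $\cF=\cF^{(0)}$. Put $\cG_l=\cF^{(l)}/\cF^{(l+1)}$. Up to a twist these
sheaves are periodic in $l$. So the union $\Sigma$ of the supports of
$\cG_l^h/\cG_l$ is closed, and it has codimension at least 3 in $X$. By induction,
\begin{equation}\label{ind}
\gr_l(W\cap V_S)\subset\A_S(\cG_l^h)\qquad\mbox{for }S\subset[n-1].
\end{equation}
It suffices to treat these $S$, since the assertion for $S^+$ follows on
intersecting with $V(0)$.

{\sc Step 1}. Let $S=[n-1]$, and consider the graded module
$\bigoplus_m W\cap V_S\cap V(-md)$ over $\bigoplus_{m\ge0}H^0(X,\cO(mD))$. Its
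reduction modulo the equation of $D$ has a finite filtration. By (\ref{ind}) the
quotients are submodules of $\bigoplus_mH^0(Y,\cG_l^h(mD))$, $0\le l<d$. Hence the
module is bounded below and finitely generated. It defines a coherent torsion
free sheaf $\cF'\supset\cF$ with $\Gamma(U_n,\cF')=W\cap V_S$, and
$\cF|_D\to\cF'|_D$ is surjective outside $\Sigma$. So the support of $\cF'/\cF$
meets $Y$ inside $\Sigma$. Since $D$ is ample, this support has codimension at
least 2. Therefore $\cF'=\cF$.

{\sc Step 2}. Let $S\subsetneq[n-1]$. Put $E=\A_{S^+}(\cF)$, $E'=W\cap V_{S^+}$ and
$J=\A_{S^+}(\cO(-D))$. By $(S_2)$ we have $\cH^1_\Sigma(\cF)=0$, and
$$\operatorname{depth}\cF_x+\operatorname{codim}(\Sigma\cap\overline{\{x\}},
\overline{\{x\}})>2\qquad\mbox{for all }x\notin\Sigma.$$
By Grothendieck's finiteness theorem \cite[VIII 2.3]{SGA} this inequality implies
that $\cH^2_\Sigma(\cF)$ is coherent. By flat base change, $H^1_\Sigma(E)=0$ and
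$H^2_\Sigma(E)$ is killed by some power $J^c$. Thus $J^c$ kills
$$H^1_\Sigma(E/J^bE)\subset J^b\otimes H^2_\Sigma(E)$$
for every $b$.

Now $E/J^bE$ embeds in $E'/(E'\cap V(bd))$. The latter module lies in
$V(0)/V(bd)$, so it has no sections supported on $\Sigma$. The cokernel is
supported on $\Sigma$ by (\ref{ind}), hence it embeds in $H^1_\Sigma(E/J^bE)$. We get
$J^cE'\subset E+V(bd)$ for all $b$. As $E$ is closed, $J^cE'\subset E$. Finally,
$W\cap V_S=\bigcup_mJ^{-m}E'\subset\A_S(\cF)$, and the opposite inclusion is
obvious.

\section{Schur Pairs}

A graded piece of the intersection $W\cap V_S$ may be smaller than the
intersection of the graded pieces. To argue by induction on $n$ we therefore
consider families of subspaces.
\par\medskip
{\sc Definition 2}. A {\em system} of dimension $n$ is a family $\bW$ of subspaces
$W_S\subset V_S$, $S\subsetneq[n]$, such that $W_S\subset W_T$ for $T\subset S$. Its
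complex $C(\bW)$ is given by (\ref{cx}) with $W_S$ and $V_S$ in place of
$\A_S(\cE)$ and $\cE_P\otimes K_S$. The cohomology is denoted by $H^i(\bW)$. For
$n\ge2$ the {\em layers} of $\bW$ are the systems of dimension $n-1$
$$\gr_l\bW=(\gr_lW_{S^+})_{S\subsetneq[n-1]},\qquad l\ge0.$$
The system is {\em Fredholm} if
\begin{quotation}
\noindent F1) all $H^i(\bW)$ are finite dimensional,
\end{quotation}
and, when $n\ge2$,
\begin{quotation}
\noindent F2) for $S\subsetneq[n-1]$ the space $W_S$ is closed and $W_{S^+}$ is open
in $W_S$,

\noindent F3) all layers are Fredholm.
\end{quotation}

For $n=1$ this is the usual notion of a Fredholm subspace $W$, with the index
$\chi(W)=\dim H^0-\dim H^1$. A subspace $W\subset V$ defines the system
$(W\cap V_S)$, whose cohomology we denote by $H^i(W)$. For $n=2$ its complex is
the one from \cite[theorem 3]{P}.

The twist $\bW[j]$ has the members $z_n^jW_S$ and $z_n^jW_S\cap V(0)$ at the places
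$S$ and $S^+$. Write $\A(\cF)$ for the system $(\A_S(\cF))$. By lemma \ref{basic},
$$\gr_l\A(\cF)=\A(\gr_l\cF),\qquad \A(\cF)[j]=\A(\cF^{(-j)}).$$

{\sc Definition 3}. Let $\bB$ be a Fredholm system of subalgebras $B_S\subset K_S$
containing 1. For $n=1$ it is always called {\em ample}. For $n\ge2$ it is ample if
$\gr_0\bB$ is ample and there are $d\ge1$ and invertible ideals
$J_S\subset B_{S^+}$, $S\subsetneq[n-1]$, such that
\begin{quotation}
\noindent A1) $J_SB_S=B_S$, $J_SK_{S^+}=z_n^dK_{S^+}$, and $J_SB_{T^+}=J_T$ for
$T\subset S$,

\noindent A2) the systems $\bN_m=(\gr_{-md}J_S^{-m})$, $m\ge1$, are Fredholm, and
for each $j\in\Z$ we have $H^i(\bN_m[j])=0$ for $i>0$, $m\gg0$.
\end{quotation}
A {\em Schur pair} $(\bB,\bW)$ consists of an ample $\bB$ and a Fredholm $\bW$ with
$B_SW_S\subset W_S$ for all $S$. Two subspaces $B\subset K$, $W\subset V$ form a Schur
pair if their systems do.
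\par\medskip
By A1) we have $J_S\subset K(d)$ and $J_S^{-1}\subset B_S\cap K(-d)$. Writing 1 as an
element of $J_SJ_S^{-1}$, we see that every $B_{S^+}$-submodule $E\subset V$ satisfies
\begin{equation}\label{fil}
J_S^mE\cap V(l+md)=J_S^m(E\cap V(l)),\qquad l,m\in\Z.
\end{equation}

{\sc Remark 1}. Suppose that $B_{S^+}=B_S\cap K(0)$, as happens for the system of a
subspace. Then (\ref{fil}) forces $J_S=B_S\cap K(d)$, and A1) is equivalent to
$$1\in\gr_dB_S\cdot\gr_{-d}B_S\qquad\mbox{for all }S\subsetneq[n-1].$$
Indeed, under this condition the ideal $(B_S\cap K(d))(B_S\cap K(-d))$ contains an
element of $1+K(1)$, which is a unit of the complete ring $B_{S^+}$. So $J_S$ is
invertible with inverse $B_S\cap K(-d)$. Then (\ref{fil}) holds, and A1) follows
from it. The converse is clear.

\begin{theorem}\label{sys}
The map $\mu\mapsto(\A(\cO_X),\A(\cF))$ is a bijection of $\cM_n$ onto the set of
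Schur pairs of systems of dimension $n$.
\end{theorem}
{\sc Proof}. We use induction on $n$. The systems attached to $\mu$ are Fredholm
by (\ref{os}) and lemma \ref{basic}. Take $J_S=\A_{S^+}(\cO(-D))$ and
$N=\cO(D)|_Y$. Then A1) is clear, and $\bN_m[j]=\A(\cO_Y^{(-j)}\otimes N^m)$, so A2)
is Serre's vanishing theorem. Thus we do obtain a Schur pair.

{\bf Step I}. We prove injectivity. The ring $B_{[n-1]}=\Gamma(U_n,\cO_X)$
determines the subfield $k(X)\subset K$. The members of the flat covering are the
spectra of $K_{[n]}$ and of the rings $B_S$, $|S|=n-1$. By faithful flatness, the
local rings of $X$ are the intersections of their local rings with $k(X)$. So
$\bB$ determines $X$. The embedding $\cO_P\subset K_{[n]}$ gives the parameters and
the flag. The sheaf and its trivialization are determined by lemma \ref{incl}.

Now let $(\bB,\bW)$ be a Schur pair. For $n=1$ its geometric origin is classical
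\cite{M}; step V below gives it with $d=1$ and $Y_b=\Spec k[z_1]/(z_1^b)$. Assume
that $n\ge2$. Everything said about $\bW$ also applies to $\bB$, since $(\bB,\bB)$
is a Schur pair.

{\bf Step II}. By induction and step I there is one variety $Y$ of dimension $n-1$,
with a flag and parameters, such that
$$\gr_0\bB=\A(\cO_Y),\qquad \gr_l\bW=\A(\cG_l),\qquad \bN_1=\A(N)$$
for some trivialized torsion free sheaves $\cG_l$ and $N$ on $Y$. Put $\cG_l=0$ for
$l<0$. The modules $\A_S(N)$ are invertible by (\ref{fil}). So $N$ is invertible on
the flat covering, and hence on $Y$. Again by (\ref{fil}), $\bN_m=\A(N^m)$ and
\begin{equation}\label{gr}
\gr_{l-md}(J_S^{-m}W_{S^+})=\A_S(\cG_l\otimes N^m),\qquad l,m\in\Z.
\end{equation}

We claim that $N$ is ample. Let $D'$ be a very ample divisor on $Y$ supported on the
next member of the flag. By A2),
$$H^i(Y,\cO_Y^{(0)}\otimes N^m(-(i+1)D'))=0\qquad\mbox{for }i>0,\ m\gg0.$$
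By Castelnuovo-Mumford regularity, $\cO_Y^{(0)}\otimes N^m(-D')$ is globally
generated for large $m$. Hence $N$ becomes ample on the finite covering
$\Spec\cO_Y^{(0)}$ of $Y$, which proves the claim.

By F2) there is $c$ with $W_S\cap V(c)\subset W_{S^+}$. Then (\ref{fil}) gives
\begin{equation}\label{top}
W_S\cap V(c+md)\ \subset\ J_S^mW_{S^+}\ \subset\ W_S\cap V(md),\qquad m\in\Z.
\end{equation}

{\bf Step III}. We construct thickenings of $Y$. For $n=2$ they are those of the
ribbon in \cite{KOZ1}. Let $C_m$, $m\in\Z$, be the complex of the shape (\ref{cx}) in
dimension $n-1$ formed by the spaces
$$J_S^{-m}W_{S^+}\quad(S\subsetneq[n-1]),\qquad z_n^{-md}V_{S^+}\quad(S\subset[n-1]).$$
Fix $b\ge1$. By (\ref{gr}) and lemma \ref{incl} there are embeddings
$\cG_{l-bd}\otimes N^{-b}\subset\cG_l$. Let $\cH_l$ be the quotients. The subspaces
$V(l-md)$, $l\ge0$, induce on $C_m/C_{m-b}$ a filtration with quotients
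$C(\cH_l\otimes N^m)$, and it is finite by (\ref{top}). So $C_m/C_{m-b}$ has finite
dimensional cohomology. For $m\gg0$ it has no higher cohomology, and the graded
quotients of its $H^0$ are $H^0(Y,\cH_l\otimes N^m)$. Put
$$\Gamma^b(\bW)=\bigoplus_{m\ge0}H^0(C_m/C_{m-b}).$$

An element of $H^0$ is a compatible family of elements of all the spaces in the
complex. Hence $\Gamma^b(\bB)$ is a graded ring and $\Gamma^b(\bW)$ is a module over
it, both with finite filtrations. In large degrees the first quotient of the ring is
$\bigoplus H^0(Y,N^m)$, and all the quotients are finitely generated modules over
this first one. Therefore $Y_b=\Proj\Gamma^b(\bB)$ is a projective nilpotent
thickening of $Y$, and $\Gamma^b(\bW)$ defines a coherent sheaf $\cF_b$ filtered with
quotients $\cH_l$. At each point there are nonvanishing elements of two consecutive
degrees. So $\cO(1)$ is an ample invertible sheaf on $Y_b$ extending $N$.

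We claim that there are natural isomorphisms
\begin{equation}\label{iso}
\hat\cF_{b,P}=V_{[n]}/z_n^{bd}V_{[n]},\qquad
\A_S(\cF_b(m))=J_S^{-m}W_{S^+}/J_S^{b-m}W_{S^+},
\end{equation}
which are ring isomorphisms in the case of $\bB$ and $\cO_{Y_b}$, and that the second
one commutes with the maps to $z_n^{-md}V_{S^+}/z_n^{(b-m)d}V_{S^+}$.

Let $\Lambda$ be one of the rings $B_{S^+}/J_S^b$ or $K_{S^+}/(z_n^{bd})$. It is a
noetherian nilpotent extension of the corresponding ring for $Y$. It carries an
invertible module $L$, induced by $J_S^{-1}$ or $z_n^{-d}K_{S^+}$, and a graded
homomorphism $\Gamma^b(\bB)\to\bigoplus L^m$. For $m\gg0$ the image generates $L^m$,
since it does so on $Y$. This gives compatible morphisms $\Spec\Lambda\to Y_b$. In the
same way $\Gamma^b(\bW)$ gives maps from the pull-backs of $\cF_b(m)$ to the
corresponding spaces of $C_m/C_{m-b}$.

Taking $\Lambda=K_{[n]}/(z_n^{bd})$ we get the first map in (\ref{iso}). We get the
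second by descending induction on $S$. The morphism from $\Spec B_{S^+}/J_S^b$ factors
through the scheme $Z_{S\cup\{s\}}$ of $Y_b$, which is $Y_b$ itself or has already been
identified. The hypotheses of (U) hold because they hold modulo nilpotents. So the
morphism lifts to $Z_S$. The uniqueness in (U) gives the stated compatibility, and
also compatibility for different $b$. The maps obtained respect the filtrations. On
the quotients they are the identity maps of $\hat\cH_{l,P}$ and of
$\A_S(\cH_l\otimes N^m)$, as one sees on global sections of large twists. Hence they are
isomorphisms.

{\bf Step IV}. We lift sections from the thickenings. Put $M=W_{[n-1]}$ and
$C_\infty=\bigcup C_m$. By (\ref{top}) the complex $C_\infty$ is formed by the spaces
$W_S$ and $V_S$ with $n\notin S$, except for $M$. Thus $C(\bW)$ is, up to a shift, the
cone of $M\oplus C_0\to C_\infty$. We obtain
\begin{equation}\label{seq}
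\begin{gathered}
0\ra H^0(\bW)\ra M\ra H^0(C_\infty/C_0)\ra H^1(\bW)\ra0,\\
H^{i+1}(\bW)=H^i(C_\infty/C_0)\quad(i\ge1).
\end{gathered}
\end{equation}
For $n=2$ compare \cite[theorem 2]{KOZ2}. Let $M_m=M\cap H^0(C_m)$. We claim that for
each $b$ the embedding
\begin{equation}\label{lift}
M_m/M_{m-b}\ra H^0(C_m/C_{m-b})
\end{equation}
is bijective for $m\gg0$. By counting dimensions it is enough to take $b=1$.

We begin as in the usual proof of Nakai's criterion. For large $m$ the maps of finite
dimensional spaces $H^1(C_{m-1}/C_0)\to H^1(C_m/C_0)$ are surjective, so they are
eventually bijective. Hence $H^0(C_m/C_0)\to H^0(C_m/C_{m-1})$ is surjective for
$m\gg0$.

We now use F1) for $\bW$ itself, for the first time. The space $H^0(C_\infty/C_0)$ is
the union of the $H^0(C_m/C_0)$. Since $H^1(\bW)$ is finite dimensional, it is the sum
of the image of $M$ and of some $H^0(C_{m_0}/C_0)$. For $m>m_0$, write an element of
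$H^0(C_m/C_0)$ as $w+\eta$ with $w\in M$ and $\eta\in H^0(C_{m_0}/C_0)$. Then $w\in M_m$,
and $\eta$ vanishes in $C_m/C_{m-1}$. This proves the claim.

{\bf Step V}. Let $A=B_{[n-1]}$, with the filtration $A_m$ from step IV. The space
$M_0=H^0(\bW)$ is finite dimensional, so $M_m=0$ for $m\ll0$. Likewise $A_0$ is a finite
dimensional subalgebra of $K_{[n]}$, so $A_0=k$ and $A_{-1}=0$. Put
$$R=\bigoplus_mA_m,\qquad \tilde M=\bigoplus_mM_m,$$
and let $t\in R_1$ be the element $1\in A_1$. By (\ref{lift}), $R/t^bR$ and
$\tilde M/t^b\tilde M$ agree with $\Gamma^b(\bB)$ and $\Gamma^b(\bW)$ in large degrees.
The case $b=1$ shows that $R$ is a finitely generated algebra and $\tilde M$ is a
finitely generated module.

Let $X=\Proj R$ and let $\cF$ be the torsion free sheaf defined by $\tilde M$. The sheaf
$\cO(1)$ is invertible where $t\ne0$, and at the points of $Y_1$ by the argument of
step III. So $t$ defines an ample Cartier divisor $D$ with support $Y$, and
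$$bD=Y_b,\qquad \cF|_{bD}=\cF_b,\qquad \Gamma(X-Y,\cO_X)=A,\qquad\Gamma(X-Y,\cF)=M.$$
Pass to the limit over $b$ in (\ref{iso}). The first formula gives
$\hat\cO_P=k[[z_1,\dots,z_n]]$ with $Y=(z_n=0)$, and a trivialization of $\hat\cF_P$.
Together with the flag on $Y$ this is a datum $\mu\in\cM_n$. By construction it induces
the given embeddings $A\subset K$, $M\subset V$. The second formula, F2) and (\ref{top})
give $\A_{S^+}(\cF(mD))=J_S^{-m}W_{S^+}$ inside $V$ for $S\subsetneq[n-1]$. Taking $m=0$
and taking the union over $m$, we get $\A(\cF)=\bW$. In the same way $\A(\cO_X)=\bB$.
The theorem is proved.
\par\medskip
The next result is modelled on Grothendieck's effective Lefschetz theorem
\cite[XII]{SGA}. It can be viewed as a formal analogue of the filling of pseudoconcave
ends in dimension at least 3 \cite{R, AS}.

\begin{prop}\label{auto}
Let $n\ge2$. Assume that the systems $\bB,\bW$ of two subspaces $B\subset K$,
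$W\subset V$ satisfy all the conditions for a Schur pair, except possibly F1) for
$\bB$ and $\bW$ themselves. Then $H^i(B)$ and $H^i(W)$ are finite dimensional for
$i\ne1$. If $n\ge3$, this holds for $i=1$ as well.
\end{prop}
{\sc Proof}. It suffices to consider $W$. Steps II, III and the formulas (\ref{seq})
remain valid. Now $W_{S^+}=W_S\cap V(0)$, and $J_S^bW_{S^+}=W_S\cap V(bd)$ by (\ref{fil}).
So $\cG_{l+d}=\cG_l\otimes N^{-1}$ for $l\ge0$, and $\cF_b$ is filtered by the torsion
free sheaves $\cG_l$, $0\le l<bd$. All the spaces in $C_m/C_{m-b}$ embed in
$V(-md)/V((b-m)d)$. Hence (\ref{iso}) identifies this complex with $C(\cF_b(m))$.

{\sc Step 1}. We have $H^0(C_m/C_{m-1})=0$ for $m\ll0$. So $H^0(W)\subset H^0(C_0)$ is
finite dimensional. For $i\ge1$ the maps $H^i(C_{m-1}/C_0)\to H^i(C_m/C_0)$ are
eventually surjective, so $H^{i+1}(W)$ is finite dimensional by (\ref{seq}). Finally,
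$M=W\cap V_{[n-1]}=H^0(C_\infty)$, whence $H^1(W)\subset H^1(C_0)$. It remains to show
that $H^1(C_m)=0$ for $m\ll0$ when $\dim Y\ge2$.

{\sc Step 2}. Let $\Sigma$ be the set of closed points where some $\cG_l$ has depth 1.
They are associated points of the sheaves $\cG_l^h/\cG_l$, so $\Sigma$ is finite, and
$P\notin\Sigma$. Let $j$ be the embedding of $Y-\Sigma$ and put
$$\cF_b'=j_*j^*\cF_b,\qquad \cT_b=\cF_b'/\cF_b=\cH^1_\Sigma(\cF_b).$$
The sheaf $\cT_b$ has finite length, because each
$\cH^1_\Sigma(\cG_l)\subset\cG_l^h/\cG_l$ does. Thus $\cF'_b$ is coherent, and it has depth
at least 2 at all closed points. The Enriques-Severi-Zariski lemma \cite[XII 1.4]{SGA}
then gives
$$H^1(Y_b,\cF'_b(m))=0\qquad\mbox{for }m\ll0,$$
with a bound depending on $b$.

{\sc Step 3}. We show that $\varprojlim\cT_b=0$. Let $S\subsetneq[n-1]$. The maps
$\cF_{b+1}\to\cF_b$ are surjective, so we have an exact sequence
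$$0\ra W_{S^+}\ra\varprojlim\A_S(\cF_b')\ra\varprojlim\A_S(\cT_b)\ra0.$$
The sheaf $\cF'_b$ is filtered by torsion free sheaves on $Y$ and equals $\cF_b$ near $P$.
By lemma \ref{basic} the middle term embeds in $V_{S^+}$. By lemma \ref{incl} ii) we have
$\A_\emptyset(\cF'_b)=\A_\emptyset(\cF_b)$, so the middle term also lies in $W$. It is
therefore equal to $W\cap V_{S^+}=W_{S^+}$, and the last term is zero. For $S=[n-1]-\{s\}$
the group $\A_S(\cT_b)$ is the sum of the stalks of $\cT_b$ at the points of $U_s$. Letting
$s$ vary, we get the assertion.

{\sc Step 4}. Since the $\cT_b$ have finite length, the map $\cT_b\to\cT_1$ is zero for
some $b$. Then $\cF_b\to\cF_1$ factors through $\cF'_b$. By step 2, the map
$$H^1(C_m/C_{m-b})\ra H^1(C_m/C_{m-1})$$
is zero for all $m\le m_1$, with some $m_1$. For such $m$ every 1-cocycle of $C_m$ is the
sum of a coboundary of $C_m$ and a cocycle of $C_{m-1}$. We repeat this for
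$m-1,m-2,\dots$. The resulting series of 0-cochains converges in $C_m$, because the
spaces involved are closed. Hence $H^1(C_m)=0$.

\section{Main Theorem}

\begin{theorem}\label{main}
For every field $k$ and every $n\ge1$ the Krichever map $\Phi_n$ has the following
properties.
\begin{quotation}
\noindent i) Its image is the set of all Schur pairs of subspaces $B\subset K$,
$W\subset V$.

\noindent ii) $\Phi_n(\mu)=\Phi_n(\mu')$ if and only if the hulls of $\mu$ and $\mu'$
are isomorphic. Thus $\Phi_n$ is a bijection between the data in which $X$ and $\cF$
satisfy $(S_2)$ and the Schur pairs of subspaces.

\noindent iii) If $(B,W)=\Phi_n(\mu)$, then $H^i(B)=H^i(X,\cO_X^h)$ and
$H^i(W)=H^i(X,\cF^h)$.

\noindent iv) For $n\ge3$, the condition F1) for $B$ and $W$ themselves may be omitted
in i).

\noindent v) For $n=2$, a pair $(B,W)$ lies in the image if and only if

a) $B$ and $W$ are closed, $1\in B$, $B\cdot B\subset B$ and $B\cdot W\subset W$,

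b) all the subspaces $\gr_lB$ and $\gr_lW$ are Fredholm,

c) for some $d\ge1$ we have $1\in\gr_dB\cdot\gr_{-d}B$ and
$\chi(\gr_{-d}B)>\chi(\gr_0B)$,

d) the space
$$H^1(W)=\frac{W\cap(V_{\{1\}}+V_{\{2\}})}{W\cap V_{\{1\}}+W\cap V_{\{2\}}}$$
and the similar space $H^1(B)$ are finite dimensional.
\end{quotation}
\end{theorem}
{\sc Proof}. Let $(B,W)=\Phi_n(\mu)$. By proposition \ref{inter} the systems of $B$ and
$W$ are those attached to $\mu^h$. They form a Schur pair and determine $\mu^h$ by
theorem \ref{sys}, and their cohomology is given by (\ref{os}). Conversely, if the
systems of two subspaces form a Schur pair, they come from some $\mu$ by theorem
\ref{sys}. Their members with $S=\emptyset$ then show that $(B,W)=\Phi_n(\mu)$. Together
with $\Phi_n(\mu)=\Phi_n(\mu^h)$ this proves i), ii) and iii). Assertion iv) is
proposition \ref{auto}.

Let $n=2$. The formula for $H^1(W)$, which goes back to \cite{OZ}, follows from
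(\ref{cx}). For a pair in the image we may assume that $\mu=\mu^h$. Then a) and b) follow
from lemma \ref{basic}, and d) follows from iii). The spaces $\gr_{\mp d}B$ correspond to
the sheaves $\cO(\pm D)|_Y$, which gives c).

Conversely, assume a)--d). Conditions F2) and F3) are contained in a) and b), and A1)
holds by remark 1. By the case $n=1$, the algebra $\gr_0B$ comes from a curve $Y$, and
$\bN_m=\gr_{-md}B$ comes from the power $N^m$ of an invertible sheaf, as in step II. By the
Riemann-Roch theorem the inequality in c) says that $\deg N>0$, which gives A2). Now F1)
follows from d) and proposition \ref{auto}, and we apply i).
\par\medskip
{\sc Remark 2}. The data of \cite{P, O} are recognized as follows. Let
$(B,W)=\Phi_n(\mu)$ with $\mu=\mu^h$. Using the flat covering, we see that $X$ is
Cohen-Macaulay exactly when the rings $B\cap K_S$, $|S|=n-1$, are so, and that $\cF$ is
locally free exactly when the modules $W\cap V_S$ over them are projective. For
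Cohen-Macaulay $X$, each $X_{s-1}$ is a Cartier divisor on $X_s$ exactly when one can take
$d=1$ at every stage of definition 3. Indeed, step V produces a divisor of multiplicity
$d$, and a generically reduced Cartier divisor on a Cohen-Macaulay scheme is reduced and
Cohen-Macaulay.
\par\medskip
{\sc Remark 3}. Assertion iv) keeps the Fredholm condition on the layers. Suppose that
all iterated layers are systems of subspaces, which by proposition \ref{inter} is the case
for the data of \cite{O}. Then proposition \ref{auto} applies at every stage, and F1) has
to be checked only in dimensions 1 and 2. We make no such claim for general layers.
\par\medskip
{\sc Example}. The following pairs show that d) and both parts of c) are needed in v).
Let
$$B_0=k[z_1^{-1}]((z_1^{-1}z_2))$$
be the algebra of the projective plane with a line \cite{P}.

1) Take $B=B_0$ and $W=gB_0$, where $g=1+z_1^{-1}z_2^2$. The spaces $\gr_lW$ and $\gr_lB$
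coincide, and a), b), c) hold. If the pair were in the image, it would come from a
reflexive sheaf of rank 1 on the plane having degree 0 on the line, that is, from the
trivial sheaf. Then $gf\in k[[z_1,z_2]]$ for some $f=1+f_1z_2+f_2z_2^2+\dots\in B_0$. But
$f_2\in z_1^{-2}k[z_1^{-1}]$, so the coefficient $f_2+z_1^{-1}$ of $z_2^2$ in $gf$ has a
pole. Hence $H^1(W)$ is infinite dimensional, and the bound $n\ge3$ in iv) is sharp.

2) Take $B=W=k+z_1^{-1}B_0$. This space is topologically spanned by monomials, so
$H^1(B)=0$. Conditions a) and b) hold, and so does the inequality in c) for $d\ge2$. But
$\gr_dB\cdot\gr_{-d}B=z_1^{-2}k[z_1^{-1}]$ for all $d\ge1$, and the pair is not in the
image.

3) Let $Y$ be an elliptic curve and $N$ an invertible sheaf of degree 0 and infinite
order, trivialized at $P$. Let $B=W$ consist of the series $\sum b_lz_2^l$ with
$b_l\in\Gamma(Y-P,N^{-l})$. Then $H^0(B)=k$ and $H^1(B)=H^2(B)=0$. All the conditions hold
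except the inequality in c), since every index is zero. So finiteness of the cohomology
does not imply ampleness.

\begin{thebibliography}{KOZ3}

\bibitem[AS]{AS} A. Andreotti, Y.-T. Siu, {\em Projective embedding of pseudoconcave
spaces}, Ann. Scuola Norm. Sup. Pisa {\bf 24} (1970), 231--278.

\bibitem[EGA]{EGA} A. Grothendieck, J. Dieudonn\'e, {\em \'El\'ements de g\'eom\'etrie
alg\'ebrique IV, seconde partie}, Publ. Math. IHES {\bf 24} (1965).

\bibitem[K]{K} I. M. Krichever, {\em Methods of algebraic geometry in the theory of
non-linear equations}, Russian Math. Surveys {\bf 32}:6 (1977), 185--213.

\bibitem[KOZ1]{KOZ1} H. Kurke, D. Osipov, A. Zheglov, {\em Formal punctured ribbons and
two-dimensional local fields}, J. reine angew. Math. {\bf 629} (2009); arXiv:0708.0985.

\bibitem[KOZ2]{KOZ2} H. Kurke, D. Osipov, A. Zheglov, {\em Formal groups arising from
formal punctured ribbons}, Internat. J. Math. {\bf 21} (2010); arXiv:0901.1607.

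\bibitem[KOZ3]{KOZ3} H. Kurke, D. Osipov, A. Zheglov, {\em Commuting differential
operators and higher-dimensional algebraic varieties}, Selecta Math. {\bf 20} (2014);
arXiv:1211.0976.

\bibitem[M]{M} M. Mulase, {\em Category of vector bundles on algebraic curves and
infinite dimensional Grassmannians}, Internat. J. Math. {\bf 1} (1990), 293--342.

\bibitem[O]{O} D. V. Osipov, {\em Krichever correspondence for algebraic varieties},
Izv. Math. {\bf 65} (2001); arXiv:math/0003188.

\bibitem[OZ]{OZ} D. V. Osipov, A. B. Zheglov, {\em On some questions related to the
Krichever correspondence}, arXiv:math/0610364.

\bibitem[P]{P} A. N. Parshin, {\em Krichever correspondence for algebraic surfaces},
arXiv:math/9911097.

\bibitem[R]{R} H. Rossi, {\em Attaching analytic spaces to an analytic space along a
pseudoconcave boundary}, Proc. Conf. Complex Analysis (Minneapolis, 1964), Springer,
1965, 242--256.

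\bibitem[SGA]{SGA} A. Grothendieck, {\em Cohomologie locale des faisceaux coh\'erents et
th\'eor\`emes de Lefschetz locaux et globaux (SGA 2)}, North-Holland, 1968.

\bibitem[SW]{SW} G. Segal, G. Wilson, {\em Loop groups and equations of KdV type},
Publ. Math. IHES {\bf 61} (1985), 5--65.

\end{thebibliography}
\end{document}
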